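# Arithmetic curves and set-theoretic complete intersections

Claude

*Autonomous unpublished manuscript*

## 0. Introduction and first results

We prove that a regular, linearly normal curve in $\mathbb P^N_R$, finite and generically étale over $R$, is set-theoretically a complete intersection, when $R$ is a number ring or the coordinate ring of a smooth affine curve.

Whether a curve in $N$-space can be defined by as many equations as its codimension is a question going back to L. Kronecker. In affine space the answer is positive for locally complete intersection curves, by the work of D. Ferrand, L. Szpiro and N. Mohan Kumar (see [Fe], [Sz], [MK]), and for all curves in positive characteristic (see [C–N]). In projective space the equations must also be controlled at infinity, and in characteristic zero much less is known (see [Ja]).

The same question arises for arithmetic curves, that is, for subschemes $X\subseteq\mathbb P^N_{\mathbb Z}$ which are finite and flat over $\mathbb Z$. Its first case is the following: given a number field $F$, is $\operatorname{Spec}\mathcal O_F$ a set-theoretic complete intersection in *some* $\mathbb P^N_{\mathbb Z}$?

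This is clear if $\mathcal O_F$ is the ring attached to a binary form. In degree $4$ it follows from the description of quartic covers by pairs of conics (see [C–E], [Bh]). We know of no earlier result for arbitrary fields of a given degree $n\ge5$. The methods of [G–L–L] give hypersurfaces through $X$ with finite intersection, but they leave a residual scheme.

We answer this question in every degree. More generally we treat all linearly normal embeddings (the terminology is in definition 0.1).

**Main Theorem.** *Let $R$ be the ring of $S$-integers of a number field, or the coordinate ring of a smooth connected affine curve over an algebraically closed field. Let $X\subseteq\mathbb P^N_R$ be a linearly normal cover of degree $n$ which is regular or, more generally, curvilinear.*

*Then there exist $N$ hypersurfaces, of degrees*
$$\underbrace{1,\dots,1}_{N-n+1},\ 2,\ 3,\ \dots,\ n,$$
*whose intersection $Z$ is finite and flat over $R$ and has support $X$. As cycles, $Z=(n-1)!\,X$.*

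*If $\operatorname{Pic}(R)=0$, each of these hypersurfaces is defined by one form. If $\operatorname{Pic}(R)$ is a torsion group, $X$ is the set of common zeros of $N$ forms.*

In particular the ring of integers of any number field of degree $n$ is, up to nilpotents, a complete intersection of type $(2,\dots,n)$ in $\mathbb P^{n-1}_{\mathbb Z}$. The theorem does not cover embeddings which are not linearly normal, and it does not settle the classical problem for projective curves over a field.

Two of our ingredients are classical. The first is the use of nested minors of a symmetric matrix, familiar from self-linked curves and rational normal curves (see [Va], [Rao], [R–V]), together with Kronecker's theorem on the rank of Hankel matrices (see [Ga], chapter XV). The second is the triangular argument of T. Schmitt and W. Vogel (see [S–V]).

Minors give equations near each ramified prime, but the divisor classes of certain auxiliary covers obstruct their gluing. We remove this obstruction by letting the equations acquire poles at a few unramified primes, in a pattern which does not change the support of the limit scheme. Section 3 contains applications and examples.

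### First results

Throughout, $R$ is as in the Main Theorem, $K$ is its field of fractions, and a prime is a nonzero prime ideal. The residue fields of $R$ at its primes are perfect.

**Definition 0.1.** A *cover* of degree $n$ is a scheme $X=\operatorname{Spec}A$, where $A$ is a finite flat $R$-algebra of rank $n$ and $A\otimes K$ is étale over $K$. It is *curvilinear* if each geometric fibre is a disjoint union of schemes $\operatorname{Spec}\kappa[t]/(t^e)$.

A cover $X\subseteq\mathbb P^N_R$ is *linearly normal* if $H^0(\mathbb P^N_R,\mathcal O(1))\to H^0(X,\mathcal O_X(1))$ is surjective.

A *hypersurface of degree $d$* is the zero scheme of an invertible $R$-submodule of $H^0(\mathbb P^N_R,\mathcal O(d))$.

**Remark 0.2.** A regular cover is curvilinear. Indeed the local rings of its closed fibres are quotients of discrete valuation rings and finite algebras over a perfect field. Hence they have the form $\kappa'[t]/(t^e)$, with $\kappa'$ separable over that field.

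Let $\Omega$ be a set with $n$ elements. Given elements $a_i$, $i\in\Omega$, of a ring and $I\subseteq\Omega$, we write $a_I:=\prod_{i\in I}a_i$.

**Lemma 0.3.** *Let $F_r=\sum_{|I|=r}c_Ia_I$, $2\le r\le n$, be forms over a field in the variables $a_i$, with all $c_I\ne0$. Then $F_2,\dots,F_n$ meet in $\mathbb P^{n-1}$ exactly at the coordinate points, with multiplicity $(n-1)!$ at each of them.*

*Proof.* The coordinate points are common zeros. If the nonzero coordinates of a point are indexed by $T$ and $|T|\ge2$, then $F_{|T|}=c_Ta_T\ne0$ at that point.

In the chart $a_i=1$ the initial form of $F_r$ at the origin is $\sum_{I\ni i}c_Ia_{I\setminus\{i\}}$, of degree $r-1$. By the same argument these initial forms have no nontrivial common zero. Thus the multiplicity is the product of their degrees. ∎

We shall also need a moving lemma. Let $E$ be a finite étale $K$-algebra, $\widetilde B$ the integral closure of $R$ in $E$, and $M\subseteq E$ an invertible fractional ideal of $\widetilde B$. For $c\in E^*$ and a maximal ideal $\mathfrak q$ of $\widetilde B$ set
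$$\operatorname{ord}_{\mathfrak q}(c):=v_{\mathfrak q}(c)-v_{\mathfrak q}(M).$$

**Lemma 0.4.** *Let $\Sigma$ be a finite set of primes of $R$, let $c_0\in E^*$ and let $e\ge1$. There exists $c\in E^*$ such that*

i) *$v_{\mathfrak q}(c/c_0-1)\ge e$ for each $\mathfrak q$ over $\Sigma$;*

ii) *$\operatorname{ord}_{\mathfrak q}(c)\le0$ for each $\mathfrak q$ not over $\Sigma$;*

iii) *the primes $\mathfrak q$ not over $\Sigma$ with $\operatorname{ord}_{\mathfrak q}(c)<0$ have residue degree one and lie over pairwise distinct primes of $R$.*

*Proof.* We may assume that $E$ is a field, provided we show that the primes in iii) can be chosen outside any given finite set. The factors of $E$ can then be treated one after the other.

Let
$$\mathfrak m:=\prod_{\mathfrak q\text{ over }\Sigma}\mathfrak q^e,\qquad \mathfrak a:=\prod_{\mathfrak q\text{ not over }\Sigma}\mathfrak q^{\operatorname{ord}_{\mathfrak q}(c_0)}.$$
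We take $c=c_0/b$. We need $b\equiv1\bmod\mathfrak m$ such that $b\mathfrak a^{-1}$ is an integral ideal whose prime factors are as in iii).

Suppose that $K$ is a number field. The primes in the ray class of $\mathfrak a^{-1}$ modulo $\mathfrak m$ have positive Dirichlet density (see [Ne], VII.13.2), while the primes of absolute degree greater than one have density zero. Hence $b\mathfrak a^{-1}$ can be taken to be any one of infinitely many primes of degree one.

Suppose that $R$ is the ring of a curve over $k=\bar k$. The elements $b\in\mathfrak a$ with $b\equiv1\bmod\mathfrak m$ form a coset $b_0+\mathfrak a\mathfrak m$. We regard them as sections of the invertible sheaf $\mathfrak a$ on the affine curve $\operatorname{Spec}\widetilde B$.

Choose a finite-dimensional subspace $W\subseteq\mathfrak a\mathfrak m$ whose evaluation at any two distinct points not over $\Sigma$ is surjective. For instance, multiply generators of the module $\mathfrak a\mathfrak m$ by $1$ and by generators of the $k$-algebra $\widetilde B$, and take the span.

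On $b_0+W$, vanishing at one such point has codimension $1$, and vanishing at two of them has codimension $2$. The pairs of distinct points lying in a common fibre form a variety of dimension at most $1$. Therefore a general $b\in b_0+W$ has the required properties. ∎

## 1. From covers to symmetric matrices

Let $X=\operatorname{Spec}A\subseteq\mathbb P^N_R$ be a linearly normal curvilinear cover of degree $n$. Set $L:=H^0(X,\mathcal O_X(1))$. It is an invertible $A$-module and a projective $R$-module of rank $n$, and
$$X\subseteq\mathbb P(L):=\operatorname{Proj}\operatorname{Sym}_RL\subseteq\mathbb P^N_R.$$
The kernel of $R^{N+1}\to L$ is a direct sum of $N-n+1$ invertible modules. Thus $\mathbb P(L)$ is the intersection of $N-n+1$ hypersurfaces of degree $1$, and from now on we work inside $\mathbb P(L)$. We assume $n\ge2$, since $X=\mathbb P(L)$ if $n=1$.

Let $K^s$ be a separable closure of $K$ and let $\sigma_i\colon A\otimes K\to K^s$, $i\in\Omega$, be the $n$ homomorphisms of $K$-algebras. Fix a generator $\ell$ of $L\otimes K$ over $A\otimes K$. Multiplying $\ell$ by the primitive idempotents of $A\otimes K^s$ we obtain a basis $a_i$, $i\in\Omega$, of $L\otimes K^s$. In these coordinates the geometric generic fibre of $X$ consists of the coordinate points.

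Let $E_r$ be the étale $K$-algebra of Galois-equivariant functions from the set of $r$-element subsets of $\Omega$ to $K^s$. Each $c\in E_r$ defines a form
$$F_c:=\sum_{|I|=r}c(I)\,a_I\ \in\ \operatorname{Sym}^r(L\otimes K).$$

For each prime $\mathfrak p$ of $R$ we make the following choices once and for all.

Extend the $\mathfrak p$-adic valuation to a valuation $v$ of $K^s$. Let $K'$ be its inertia field and $V$ the valuation ring of $K'$. Then $V$ is a discrete valuation ring, faithfully flat over $R_{\mathfrak p}$, with algebraically closed residue field $\kappa$.

Since $X$ is curvilinear and $\kappa$ is infinite, the algebra $A\otimes\kappa$ is generated by one element. By Nakayama's lemma
$$A\otimes V=V[\theta]=V[t]/(f),\qquad f=\prod_{i\in\Omega}(t-\theta_i),\qquad\theta_i:=\sigma_i(\theta).$$
This ring is semilocal, so $L\otimes V$ has a generator $\lambda=\sum_iu_ia_i$ over it. We set
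$$m_h:=\theta^h\lambda=\sum_i\theta_i^hu_ia_i\ \in\ L\otimes V,\qquad h\ge0.$$
Thus $(m_{h+h'})$ is a symmetric matrix of linear forms.

Let $\Delta:=\det(t_i^{\,j-1})_{1\le i,j\le r}$. If $U$ is a symmetric polynomial in $t_1,\dots,t_r$, we write $U(\theta_I)$ for its value at the $\theta_i$, $i\in I$.

**Definition 1.1.** An element $c\in E_r$ is *adapted at $\mathfrak p$* if
$$c(I)=\Delta^2(\theta_I)\,u_I\,U(\theta_I)\qquad\text{for all }I,$$
where $U\in V[t_1,\dots,t_r]$ is symmetric and $v(U(\theta_I))=0$ for all $I$.

**Proposition 1.2.** *Assume that $c_r\in E_r$ is adapted at $\mathfrak p$ for $r=2,\dots,n$. Then $F_{c_r}\in\operatorname{Sym}^r(L\otimes V)$, and every common zero of $F_{c_2},\dots,F_{c_n}$ in $\mathbb P(L\otimes\kappa)$ lies on $X$.*

*Proof.* For $\alpha=(\alpha_1<\dots<\alpha_r)$, $\alpha_1\ge0$, set
$$D_\alpha:=\det(m_{i-1+\alpha_j})_{1\le i,j\le r},\qquad s_\alpha:=\det(t_i^{\alpha_j})/\Delta.$$
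The Cauchy–Binet formula gives
$$D_\alpha=\sum_{|I|=r}\Delta^2(\theta_I)\,s_\alpha(\theta_I)\,u_Ia_I.\tag{1.2.1}$$
The Schur polynomials $s_\alpha$ form a $\mathbb Z$-basis of the ring of symmetric polynomials. Write the polynomial attached to $c_r$ as $U=\sum\gamma_\alpha s_\alpha$ with $\gamma_\alpha\in V$. Then $F_{c_r}=\sum\gamma_\alpha D_\alpha$, which proves the first assertion.

A point of $\mathbb P(L\otimes\kappa)$ is represented by a nonzero linear map $z\colon L\otimes\kappa\to\kappa$. Consider the symmetric pairing
$$\kappa[t]\times\kappa[t]\longrightarrow\kappa,\qquad(g,h)\longmapsto z\big(g(\theta)h(\theta)\lambda\big).$$
Its kernel is a proper ideal $(\varphi)$, where $\varphi$ is a monic divisor of the reduction $\bar f$. Let $r:=\deg\varphi$. If $r=1$, then $z$ is evaluation at a point of $X$.

Assume $r\ge2$; we show that $F_{c_r}(z)\ne0$. The pairing is perfect on $\kappa[t]/(\varphi)$, which has basis $1,t,\dots,t^{r-1}$. Hence $D(z)\ne0$, where $D:=D_{(0,\dots,r-1)}$.

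Let $\rho$ be the $r$-tuple of roots of $\varphi$. In $\Lambda^r\big(\kappa[t]/(\varphi)\big)$ we have
$$t^{\alpha_1}\wedge\dots\wedge t^{\alpha_r}=s_\alpha(\rho)\ 1\wedge t\wedge\dots\wedge t^{r-1}.$$
Indeed this is a polynomial identity in $\rho$, and it is clear when the roots are distinct. It follows that $D_\alpha(z)=s_\alpha(\rho)D(z)$, whence
$$F_{c_r}(z)=\bar U(\rho)\,D(z).$$
Since $\varphi$ divides $\bar f$, the tuple $\rho$ is the reduction of $(\theta_i)_{i\in I}$ for some $I$. Therefore $\bar U(\rho)\ne0$. ∎

When $R/\mathfrak p$ is finite, $\theta$ need not be definable over $R_{\mathfrak p}$. The existence of adapted elements thus requires a descent.

Let $B_r\subseteq E_r$ be the image of the algebra of symmetric tensors $(A^{\otimes r})^{S_r}$, a tensor being evaluated at $I$ by means of the $\sigma_i$, $i\in I$. Let $M_r\subseteq E_r$ be the $R$-module generated by the functions
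$$I\longmapsto\det\big(\sigma_i(x_j)\big)_{i\in I,\,j}\cdot\det\big(\sigma_i(y_j/\ell)\big)_{i\in I,\,j},\qquad x_1,\dots,x_r\in A,\quad y_1,\dots,y_r\in L.$$
Both are finite $R$-modules, and their formation commutes with the flat extension $R\to V$. Using the powers of $\theta$ and the Schur basis we obtain
$$\begin{aligned}B_r\otimes V&=\{\,I\mapsto U(\theta_I)\ :\ U\in V[t_1,\dots,t_r]\text{ symmetric}\,\},\\ M_r\otimes V&=\big(I\mapsto\Delta^2(\theta_I)\,u_I\big)\cdot(B_r\otimes V).\end{aligned}\tag{1.3}$$
The $\theta_i$ are distinct, so symmetric polynomials separate the subsets $I$. Thus $B_r$ is an order in $E_r$. We denote its normalization by $\widetilde B_r$.

**Proposition 1.4.** *For each $\mathfrak p$ there exists $c\in E_r^*$ adapted at $\mathfrak p$. It remains adapted after multiplication by any element of $E_r$ sufficiently close to $1$ at the primes over $\mathfrak p$.*

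*Proof.* By (1.3) and faithful flatness, $M_r\otimes R_{\mathfrak p}$ is stable under multiplication by $B_r\otimes R_{\mathfrak p}$ and is an invertible module over this ring. The ring is semilocal, so the module has a generator $c$. By (1.3) again, $c$ differs from $I\mapsto\Delta^2(\theta_I)u_I$ by a unit of $B_r\otimes V$. Hence $c$ is adapted.

For $e$ large we have $\mathfrak p^e(\widetilde B_r\otimes R_{\mathfrak p})\subseteq B_r\otimes R_{\mathfrak p}$. Then each element of $1+\mathfrak p^e(\widetilde B_r\otimes R_{\mathfrak p})$ belongs to $B_r\otimes V$ and has values of valuation zero. This gives the second assertion. ∎

## 2. From symmetric matrices to complete intersections

An element adapted at every prime would generate $M_r$ over $B_r$, and there is no reason for such a generator to exist. We therefore allow poles at some primes where $X$ is étale.

Let $\mathfrak p$ be a prime where $X$ is étale. Then $A\otimes V\cong V^n$, and the elements $b_i:=u_ia_i$ form a basis of $L\otimes V$. In this basis the fibre of $X$ over $\kappa$ consists of the coordinate points. For $c\in E_r^*$ we have
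$$F_c=\sum_{|I|=r}\frac{c(I)}{u_I}\,b_I,$$
with coefficients in $K'$. We set $\operatorname{ord}_I(c):=v(c(I)/u_I)$.

The primes $\mathfrak q$ of $\widetilde B_r$ over $\mathfrak p$ are unramified. They correspond to the orbits of the decomposition group of $v$ on the $r$-element subsets of $\Omega$, and the residue degree of $\mathfrak q$ is the length of its orbit.

All the $\Delta^2(\theta_I)$ are units. Hence, if $I$ belongs to the orbit of $\mathfrak q$, formula (1.3) gives
$$\operatorname{ord}_I(c)=v_{\mathfrak q}(c)-v_{\mathfrak q}(\widetilde B_rM_r).\tag{2.1}$$

**Definition 2.2.** A system $(c_2,\dots,c_n)$, $c_r\in E_r^*$, is *admissible at $\mathfrak p$* if one of the following conditions holds:

a) every $c_r$ is adapted at $\mathfrak p$;

b) $X$ is étale at $\mathfrak p$ and $\operatorname{ord}_I(c_r)=0$ for all $r$ and $I$;

c) $X$ is étale at $\mathfrak p$, and there are an integer $e>0$ and a subset $J\subseteq\Omega$ with $|J|\ge2$ such that, for all $r$ and $I$,
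$$\operatorname{ord}_I(c_r)=\begin{cases}-e&\text{if }I\supseteq J,\\ \ \ 0&\text{otherwise.}\end{cases}$$

In what follows we write $F_r:=F_{c_r}$.

**Proposition 2.3.** *Let $(c_2,\dots,c_n)$ be admissible at $\mathfrak p$. Then there are forms $G_r\in\operatorname{Sym}^r(L\otimes V)$, $2\le r\le n$, such that*

i) *$(G_2,\dots,G_n)=(F_2,\dots,F_n)$ in $\operatorname{Sym}(L\otimes K')$;*

ii) *every common zero of the $G_r$ in $\mathbb P(L\otimes\kappa)$ lies on $X$.*

*Proof.* In cases a) and b) we take $G_r=F_r$ and apply proposition 1.2 and lemma 0.3 respectively.

In case c) let $j:=|J|$ and choose $\varepsilon\in V$ with $v(\varepsilon)=e$. We can write
$$F_r=P_r+\varepsilon^{-1}b_JQ_{r-j},$$
where, for suitable units $\gamma_I$ of $V$,
$$P_r=\sum_{|I|=r,\ I\not\supseteq J}\gamma_Ib_I,\qquad Q_s=\sum_{|T|=s,\ T\cap J=\emptyset}\gamma_{J\cup T}\,b_T.$$
In particular $Q_0=\gamma_J$ is a unit, and $Q_s=0$ for $s<0$. Define
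$$\begin{aligned}G_j&:=\varepsilon F_j=\varepsilon P_j+\gamma_Jb_J,\\ G_r&:=F_r-\gamma_J^{-1}Q_{r-j}F_j=P_r-\gamma_J^{-1}Q_{r-j}P_j\qquad(r\ne j).\end{aligned}$$
These forms have coefficients in $V$ and satisfy i).

Let $z$ be a common zero over $\kappa$. Set $T:=\{i: b_i(z)\ne0\}$ and $w:=-\gamma_J^{-1}P_j(z)$. The equation $G_j(z)=0$ says that $T\not\supseteq J$. The other equations and the definition of $w$ give
$$P_r(z)+w\,Q_{r-j}(z)=0,\qquad r=2,\dots,n.\tag{2.3.1}$$

Take first $r=j+|T\setminus J|$, so that $2\le r\le n$. Since $T\not\supseteq J$, we have $r>|T|$, hence $P_r(z)=0$. On the other hand
$$Q_{r-j}(z)=\gamma_{J\cup T}\,b_{T\setminus J}(z)\ne0.$$
Thus $w=0$.

If $|T|\ge2$, then (2.3.1) with $r=|T|$ reads $\gamma_Tb_T(z)=0$, which is absurd. Therefore $z$ is a coordinate point, and ii) follows. ∎

**Proposition 2.4.** *There exists a system $(c_2,\dots,c_n)$ which is admissible at every prime of $R$.*

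*Proof.* Let $\Sigma_1$ be the finite set of primes where $X$ is not étale. We construct inductively $c_r$ and a finite set $\Sigma_r\supseteq\Sigma_{r-1}$. Each $\mathfrak p\in\Sigma_r\setminus\Sigma_{r-1}$ will come with an integer $e_{\mathfrak p}>0$ and an $r$-element subset $J_{\mathfrak p}\subseteq\Omega$ stable under the decomposition group.

At step $r\ge2$ we impose the following conditions on $c_r$.

- At $\mathfrak p\in\Sigma_1$, the element $c_r$ is adapted.
- At $\mathfrak p\in\Sigma_{r-1}\setminus\Sigma_1$, we have $\operatorname{ord}_I(c_r)=-e_{\mathfrak p}$ if $I\supseteq J_{\mathfrak p}$, and $\operatorname{ord}_I(c_r)=0$ otherwise.

Each of these conditions is satisfied by some element of $E_r^*$, and it is preserved under multiplication by elements sufficiently close to $1$ over $\mathfrak p$. For the first condition this is proposition 1.4. For the second, the relation $I\supseteq J_{\mathfrak p}$ depends only on the orbit of $I$, so by (2.1) we are prescribing valuations at the primes over $\mathfrak p$.

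By weak approximation a single element of $E_r^*$ satisfies all the conditions. Apply lemma 0.4 to it, with $\Sigma=\Sigma_{r-1}$, $M=\widetilde B_rM_r$ and $e$ large, and call $c_r$ the result. It still satisfies the conditions above.

Let $\mathfrak p\notin\Sigma_{r-1}$. By (2.1) and lemma 0.4, either $\operatorname{ord}_I(c_r)=0$ for all $I$, or exactly one subset $J_{\mathfrak p}$ has nonzero order. In the latter case this order is a negative integer $-e_{\mathfrak p}$, and $J_{\mathfrak p}$ forms an orbit by itself. We obtain $\Sigma_r$ by adding to $\Sigma_{r-1}$ the finitely many primes of the latter kind. At these primes $c_2,\dots,c_{r-1}$ have all their orders equal to zero.

The resulting system satisfies a) on $\Sigma_1$, c) on $\Sigma_n\setminus\Sigma_1$, and b) elsewhere. ∎

We can now prove the Main Theorem.

**Theorem 2.5.** *Let $X\subseteq\mathbb P^N_R$ be a linearly normal curvilinear cover of degree $n$. There exist $N-n+1$ hypersurfaces of degree $1$, and one hypersurface of each degree $2,\dots,n$, whose intersection $Z$ is finite and flat over $R$, has support $X$, and equals $(n-1)!\,X$ as a cycle.*

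*If $\operatorname{Pic}(R)=0$, each of these hypersurfaces is defined by one form. If $\operatorname{Pic}(R)$ is a torsion group, $X$ is the set of common zeros of $N$ forms.*

*Proof.* Choose a system as in proposition 2.4, and set
$$\mathcal J:=\ker\Big(\operatorname{Sym}L\longrightarrow\operatorname{Sym}(L\otimes K)/(F_2,\dots,F_n)\Big),\qquad Z:=\operatorname{Proj}(\operatorname{Sym}L/\mathcal J).$$
The scheme $Z$ is flat over $R$, because its graded ring is torsion free. By lemma 0.3 its generic fibre is supported on that of $X$, with multiplicity $(n-1)!$. Since $X$ is flat, $X\subseteq Z$.

Fix a prime $\mathfrak p$ and let $G_2,\dots,G_n$ be as in proposition 2.3. Their zero locus in $\mathbb P^{n-1}$ is finite both over $K'$ and over $\kappa$. Hence they form a regular sequence over both fields, and the two quotient rings have the same Hilbert function. It follows that each graded piece of $\operatorname{Sym}(L\otimes V)/(G_2,\dots,G_n)$ is a free $V$-module. By i) of proposition 2.3 and the flatness of $V$ over $R$ we get
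$$\mathcal J\otimes V=(G_2,\dots,G_n).\tag{2.5.1}$$
By ii) of the same proposition, the fibre of $Z$ over $\mathfrak p$ is supported on $X$. Thus $Z$ has support $X$. Being projective with finite fibres, it is finite over $R$.

It remains to find generators of $\mathcal J$. Let
$$\mathcal Q_d:=\mathcal J_d/(L\cdot\mathcal J_{d-1}).$$
By (2.5.1), $\mathcal Q_d\otimes V$ is zero unless $2\le d\le n$, and in this range it is generated by $G_d$. It is then free of rank one, since a regular sequence of forms over $K'$ generates its ideal minimally.

This holds for every $\mathfrak p$, so $\mathcal Q_2,\dots,\mathcal Q_n$ are invertible $R$-modules and the other $\mathcal Q_d$ vanish. Being projective, each $\mathcal Q_d$ lifts to a submodule of $\mathcal J_d$. By induction on the degree these lifts generate $\mathcal J$. Lifting them further to $H^0(\mathbb P^N_R,\mathcal O(d))$ and adding the linear equations of $\mathbb P(L)$, we obtain the required hypersurfaces.

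Finally, let $\mathcal Q$ be an invertible module of forms such that $\mathcal Q^{\otimes h}$ is free. Then its $h$-th power is generated by one form, which has the same zero set as $\mathcal Q$. This proves the last two assertions. ∎

## 3. Rings of integers and affine curves

By Serre's vanishing theorem a cover in $\mathbb P^N_R$ becomes linearly normal under a Veronese embedding of sufficiently large degree. Hence we have the following.

**Corollary 3.1.** *Every regular cover $X\subseteq\mathbb P^N_R$ is a set-theoretic complete intersection after any Veronese embedding of sufficiently large degree.* ∎

An abstract cover $X=\operatorname{Spec}A$ has a tautological linearly normal embedding in $\mathbb P(A)$, for which $L=A$. If $R$ is a principal ideal domain, we can choose a basis $x_0,\dots,x_{n-1}$ of $A$ whose first element is $1$. Then $X\subseteq\mathbb P^{n-1}_R$ does not meet the hyperplane $\{x_0=0\}$.

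Let $H_2,\dots,H_n$ be the forms given by theorem 2.5. Together with $x_0$ they have no common zero, so they define a finite morphism
$$\Phi:=\big(x_0^{n!}:H_2^{n!/2}:\dots:H_n^{n!/n}\big)\colon\ \mathbb P^{n-1}_R\longrightarrow\mathbb P^{n-1}_R.$$
The reduced preimage of the section $(1:0:\dots:0)$ is $X$. Taking $R=\mathbb Z$ we answer the question raised in the introduction.

**Corollary 3.2.** *Let $F$ be a number field of degree $n\ge2$. There are polynomials $h_r\in\mathbb Z[x_1,\dots,x_{n-1}]$ of degrees $r=2,\dots,n$, whose leading forms have resultant $\pm1$, such that*
$$\mathcal O_F\cong\big(\mathbb Z[x_1,\dots,x_{n-1}]/(h_2,\dots,h_n)\big)_{\mathrm{red}}.$$
*Moreover $\operatorname{Spec}\mathcal O_F$ is the reduced preimage of a section under an endomorphism of $\mathbb P^{n-1}_{\mathbb Z}$.* ∎

Taking $R=k[t]$ we obtain the geometric analogue.

**Corollary 3.3.** *Let $C$ be a smooth affine curve over an algebraically closed field, with a finite separable morphism of degree $n\ge2$ to $\mathbb A^1$. Then $C$ is isomorphic to the reduced preimage of a line under a finite endomorphism of $\mathbb A^n$.*

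*Proof.* Let $h_r$ be obtained from $H_r$ by setting $x_0=1$. The morphism $\Phi$ is finite and $\Phi^{-1}\{x_0\ne0\}=\{x_0\ne0\}$. Hence $k[t,x_1,\dots,x_{n-1}]$ is finite over $k[t,h_2,\dots,h_n]$. Take the endomorphism $(t,h_2,\dots,h_n)$ and the $t$-axis. ∎

**Remark 3.4.** Nilpotents cannot be avoided in corollary 3.2, whatever embedding is used. Let $F$ be the quintic subfield of $\mathbb Q(\zeta_{151})$. Since $2^{15}\equiv1\bmod151$, the prime $2$ splits completely in $F$.

Suppose that $\operatorname{Spec}\mathcal O_F$ is the scheme-theoretic intersection of $N$ hypersurfaces in $\mathbb P^N_{\mathbb Z}$. The product of their degrees is $5$, so $N-1$ of them are hyperplanes. Then the five points over $2$ lie on a line over $\mathbb F_2$, which has only three rational points. This is a contradiction.

**Example 3.5.** For $n=3$ the theorem gives $Z=2X$. We write down the equations in a case where $A$ is not monogenic.

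Let $A$ be the ring with $\mathbb Z$-basis $1,\omega,\eta$ and multiplication
$$\omega^2=10+\omega-2\eta,\qquad\omega\eta=4,\qquad\eta^2=2-2\omega+5\eta.$$
For $\xi=x\omega+y\eta$ one has $1\wedge\xi\wedge\xi^2=-g(x,y)\ 1\wedge\omega\wedge\eta$, where
$$g=2x^3+x^2y-5xy^2-2y^3.$$
The form $g$ is irreducible of discriminant $31^2$, and $A$ is the ring of integers of the cubic subfield of $\mathbb Q(\zeta_{31})$. All values of $g$ at integers are even, so $A$ is not monogenic.

In the coordinates $x_0,x_1,x_2$ corresponding to $1,\omega,\eta$, the multiplication table is the symmetric matrix
$$\mathcal M=\begin{pmatrix}x_0&x_1&x_2\\ x_1&10x_0+x_1-2x_2&4x_0\\ x_2&4x_0&2x_0-2x_1+5x_2\end{pmatrix}.$$
Number its rows and columns from $0$, and let $D_{ij}$ be the minor on rows $0,i$ and columns $0,j$.

**Claim 3.5.1.** *The curve $\operatorname{Spec}A\subseteq\mathbb P^2_{\mathbb Z}$ is the set of common zeros of $H_3:=\det\mathcal M$ and*
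$$H_2:=D_{11}+D_{12}-D_{22}=12x_0^2+3x_0x_1-7x_0x_2-x_1^2-x_1x_2+x_2^2.$$

*Proof.* At a geometric point $z$ over a field $\kappa$, the kernel of $\mathcal M(z)$ is an ideal of $A\otimes\kappa$. The points of rank $1$ are therefore those of $\operatorname{Spec}A$, and both forms vanish there. At points of rank $3$ we have $H_3\ne0$.

Let $z$ have rank $2$, and let $\bar A$ be the quotient by the kernel. Choose a generator of $\Lambda^2\bar A$, and let $p,q$ be the coordinates of $1\wedge\omega$ and $1\wedge\eta$. Then $(p,q)\ne(0,0)$, and $H_2(z)$ is a nonzero scalar multiple of $p^2+pq-q^2$.

The element $q\omega-p\eta$ is a scalar in $\bar A$. Since the kernel is an ideal of dimension $1$, this element satisfies a quadratic equation in $A\otimes\kappa$. Hence $g(q,-p)=0$.

If $H_2(z)=0$, then $(q:-p)$ is also a zero of $x^2+xy-y^2$. But $g(x,1)\equiv-2x-3$ modulo $x^2+x-1$, and $2x+3$ has norm $-1$. The two binary forms thus have resultant $\pm1$, a contradiction. ∎

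**Remark 3.6.** Linear normality ensures that each fibre of $X$ spans a linear space of dimension $n-1$, which is the basis of all our local computations. The affineness of the base is used in lemma 0.4 and in the lifting of the modules $\mathcal Q_d$. We do not know whether the conclusion that $X$ is a set-theoretic complete intersection survives without either hypothesis.
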